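\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The algebraic unknotting number via Seifert matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodzik and Friedl showed that the algebraic unknotting number $u_a(K)$ of a knot equals an invariant $n(K)$ defined by hermitian presentations of the Blanchfield form. We give a short proof of both inequalities, keeping track of the signs of the crossing changes. The topological input consists of adding tubes to a Seifert surface and twisting it. The rest is a computation with matrices.
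\end{abstract}

\maketitle

%===========================================
\section{Introduction}

The \emph{algebraic unknotting number} $u_a(K)$ of a knot $K\subset S^3$ is the least number of crossing changes leading from $K$ to some knot with trivial Alexander polynomial. It goes back to Murakami \cite{Mu90}, and this description of it is due to Fogel and to Saeki, see \cite{Fo94,Sa99}.

Put $\La=\Z[t^{\pm1}]$. A hermitian $n\times n$ matrix $A$ over $\La$ with $\det A\neq0$ determines a form
\[
\lambda(A)\colon \La^n/A\La^n\times\La^n/A\La^n\longrightarrow\Q(t)/\La,
\qquad (v,w)\longmapsto \ol v^TA^{-1}w .
\]
Borodzik and Friedl \cite{BF15} defined $n(K)$ as the smallest size of such a matrix for which $\lambda(A)$ is isometric to the Blanchfield form $Bl(K)$ and $A(1)$ is congruent over $\Z$ to a diagonal matrix. Our purpose is to give a simple proof of their theorem.

\begin{theorem}[Borodzik--Friedl \cite{BF14}]\label{thm:main}
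Every knot $K\subset S^3$ satisfies $n(K)=u_a(K)$.
\end{theorem}

We obtain it in the sharper form which counts positive and negative crossing changes separately, see Theorem~\ref{thm:signed}.

The inequality $n(K)\le u_a(K)$ was established in \cite{BF15} by means of topological $4$--manifolds. The reverse inequality was proved by Fogel \cite{Fo94} for $n(K)=1$, and in \cite{BF14} in general. The latter proof adjusts an ordered family of mutually intersecting disks by five kinds of moves, until the boundary curves have prescribed equivariant linking numbers. It then computes an Alexander polynomial from the twisted intersection form of a cobordism. Later papers, such as \cite{FL18,FL19,BP26}, quote the result.

Here both inequalities are read off from the single equation
\begin{equation}\label{eq:key}
A^{-1}=D+(t-1)\,X^T(tV-V^T)^{-1}X,
\end{equation}
in which $V$ is a Seifert matrix of $K$, the matrix $X$ has integer entries, and $D=A(1)$ is diagonal with entries $\pm1$. Crossing changes replace $V$ by $V+XDX^T$. If the result has trivial Alexander polynomial, then \eqref{eq:key} can be solved for $A$. Conversely, if $A$ is given, then \eqref{eq:key} can be solved for $X$ after adding tubes to the Seifert surface. Apart from textbook facts, we quote only the classical expression for $Bl(K)$ in terms of a Seifert matrix. In particular we need no $4$--manifolds, and we use neither the results of \cite{Fo94,Sa99} nor Trotter's theorem \cite{Tr73} that $Bl(K)$ determines the S--equivalence class.

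Several of the ideas have earlier sources. The plan of finding crossing circles whose equivariant linking matrix is $A^{-1}$ is that of \cite{Fo94,BF14}. By a formula of Przytycki and Yasuhara \cite[Theorem~4.1]{PY04}, equation \eqref{eq:key} expresses this condition, up to conventions, for circles disjoint from a Seifert surface. Thus our Lemma~\ref{lem:technical} takes the place of the main technical lemma of \cite{BF14}. Its proof trades powers of $t$ for extra rows and columns, in the manner of Higman's linearization trick \cite{Hi40} and of Trotter's use of enlargements \cite{Tr73}. The effect of tubes and twists on a Seifert matrix is well known, see for instance \cite[Chapter~8]{Li97} and \cite{Sa99,FL18}. We include proofs of the statements we need.

Sections~\ref{sec:blanchfield} and~\ref{sec:crossing} describe the Blanchfield form and crossing changes in terms of Seifert matrices. In Section~\ref{sec:main} we deduce the theorem from Lemma~\ref{lem:technical}, which is proved in Section~\ref{sec:lemma}.

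\begin{convention}
Knots are oriented, and Seifert surfaces are oriented and connected. A bar denotes the involution $t\mapsto t^{-1}$, and $M^*=\ol M^T$. The symbol $\doteq$ means equality up to a unit of $\La$. An integer vector is \emph{primitive} if its entries have greatest common divisor one.
\end{convention}

%===========================================
\section{Seifert matrices and the Blanchfield form}\label{sec:blanchfield}

By a \emph{Seifert matrix of $K$} we mean a matrix $V=(\lk(a_i,a_j^+))$, where $a_1,\dots,a_m$ is a basis of $H_1(F;\Z)$ for some Seifert surface $F$ of $K$, and $a_j^+$ is the positive push-off of $a_j$. We write
\[
T_V=tV-V^T\qquad\text{and}\qquad B_V=(t-1)\,T_V^{-1}.
\]
Recall that $\det T_V\doteq\Delta_K$ and $\det T_V(1)=1$. Hence $B_V$ is a matrix over $\Q(t)$ without a pole at $t=1$, and
\[
B_V(1)=0,\qquad B_V^*=(t^{-1}-1)(t^{-1}V^T-V)^{-1}=B_V .
\]
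The following description is due to Kearton \cite{Ke75} and Levine \cite[Proposition~14.3]{Le77}. See also \cite[Theorem~1.3]{FP17}.

\begin{theorem}\label{thm:bl}
If $V$ is a Seifert matrix of $K$ of size $m$, then $Bl(K)$ is isometric to
\[
\La^m/T_V\La^m\times\La^m/T_V\La^m\longrightarrow\Q(t)/\La,\qquad (v,w)\longmapsto v^*B_Vw .
\]
\end{theorem}

\begin{remark}
We normalize $Bl(K)$ as in \cite[Proposition~2.1]{BF15} and its proof. The form in \cite{FP17} has the two variables interchanged and the opposite sign. Reversing the sign replaces $A$ by $-A$ throughout and has no effect on $n(K)$.
\end{remark}

%===========================================
\section{Crossing changes}\label{sec:crossing}

A crossing change is \emph{negative} if it replaces a positive crossing by a negative one, and \emph{positive} otherwise. A \emph{crossing disk} for $K$ is an embedded disk $E$ which meets $K$ transversely in exactly two interior points, of opposite signs. For $\eps=\pm1$, the \emph{$\eps$--twist} along $E$ inserts a full twist in everything passing through $E$. The twist is right-handed if $\eps=1$ and left-handed if $\eps=-1$. The two strands of $K$ run in opposite directions, so they acquire two crossings of sign $-\eps$. Thus an $\eps$--twist is a crossing change of sign $-\eps$, and every crossing change arises in this way from a small crossing disk.

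The twist is a diffeomorphism of the complement of $c=\partial E$. Counting the new crossings shows that it adds $\eps\lk(a,c)\lk(b,c)$ to the linking number of two disjoint curves $a,b$ in this complement. Suppose that $c$ misses a Seifert surface $F$, which has Seifert matrix $V$ in a basis $a_1,\dots,a_m$. Then the image of $F$ is a Seifert surface of the new knot, with Seifert matrix
\begin{equation}\label{eq:twist}
V+\eps\,xx^T,\qquad\text{where }x=(\lk(a_1,c),\dots,\lk(a_m,c))^T .
\end{equation}

\begin{lemma}\label{lem:crossing}
Let $D=\diag(\eps_1,\dots,\eps_n)$ with $\eps_i=\pm1$.
\begin{enumerate}
\item Let $V$ be a Seifert matrix of $K$ of size $m$, and let $X$ be an integer $m\times n$ matrix with primitive columns. Then $V+XDX^T$ is a Seifert matrix of a knot obtained from $K$ by $n$ crossing changes, of signs $-\eps_1,\dots,-\eps_n$.
\item Let $J$ be obtained from $K$ by $n$ crossing changes of these signs. Then there are a Seifert matrix $V$ of $K$ and an integer matrix $X$ such that $V+XDX^T$ is a Seifert matrix of $J$.
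\end{enumerate}
\end{lemma}

\begin{proof}
Note that $XDX^T=\sum_i\eps_ix_ix_i^T$, where the $x_i$ are the columns of $X$.

(1) We can add these summands one at a time, so it suffices to treat a single primitive column $x$. Let $F$ and $a_1,\dots,a_m$ give rise to $V$. The intersection form of $F$ is unimodular, so there is a primitive class in $H_1(F;\Z)$ whose intersection numbers with the $a_j$ are the entries of $x$. A primitive class is represented by a simple closed curve (cap off $F$ and apply \cite[Proposition~6.2]{FM12}). Pushing a finger of this curve across $\partial F$ gives a properly embedded arc $\alpha\subset F$ with the same intersection numbers. Prolong $\alpha$ slightly at both ends and thicken it in the direction normal to $F$. This yields a crossing disk $E$ with $E\cap F=\alpha$. Its boundary misses $F$ and, suitably oriented, has $x$ as its vector of linking numbers with the $a_j$. Now apply \eqref{eq:twist}.

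(2) As usual, the crossing changes can be made simultaneously. Indeed, each takes place in a thin neighborhood of an arc with endpoints on the knot, and by general position each arc can be chosen to miss the neighborhoods used before. So $J$ arises from $K$ by $\eps_i$--twists along disjoint crossing disks $E_1,\dots,E_n$.

Take a Seifert surface $F$ of $K$ transverse to the circles $c_i=\partial E_i$. We have $\lk(K,c_i)=0$, so if $c_i$ meets $F$, then two intersection points which are consecutive on $c_i$ have opposite signs. A thin tube along the arc between them removes both. We may therefore assume that $F$ misses all the $c_i$. Now apply \eqref{eq:twist} $n$ times. Since the disks are disjoint, twisting along one of them does not alter linking numbers with the boundaries of the others.
\end{proof}

%===========================================
\section{The main theorem}\label{sec:main}

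\subsection{Statement of the signed theorem}

\begin{theorem}\label{thm:signed}
For a knot $K$ and integers $n_+,n_-\ge0$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is a hermitian matrix $A$ over $\La$ of size $n_++n_-$ such that $\lambda(A)\cong Bl(K)$ and $A(1)$ is congruent over $\Z$ to a diagonal matrix with $n_+$ positive and $n_-$ negative entries.
\item[(b)] Some knot with trivial Alexander polynomial is obtained from $K$ by $n_+$ negative and $n_-$ positive crossing changes.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows by minimizing $n=n_++n_-$. The implication (a)$\Rightarrow$(b) is \cite[Theorem~5.1]{BF14}, and (b)$\Rightarrow$(a) is \cite[Theorem~1.1]{BF15}.

\subsection{The technical lemma}

The next lemma, proved in Section~\ref{sec:lemma}, allows us to replace Laurent polynomials by integers at the cost of a larger Seifert matrix.

\begin{lemma}\label{lem:technical}
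Let $U$ be a Seifert matrix of $K$ of size $m$. Let $P$ be an $m\times n$ matrix over $\La$, and let $H$ be a hermitian $n\times n$ matrix over $\La$ with $H(1)=0$. Then there are a Seifert matrix $V$ of $K$ and an integer matrix $X$ with primitive columns such that
\[
X^TB_VX=P^*B_UP+H .
\]
\end{lemma}

\subsection{From a matrix to crossing changes}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}, assuming Lemma~\ref{lem:technical}]
Pick a Seifert matrix $U$ of $K$, say of size $m$. The square matrices $A$ and $T_U$ present the same module, so $\det A\doteq\Delta_K$ and $\det A(1)=\pm1$. An integral congruence does not change the isometry type of $\lambda(A)$. We may thus assume that $D=A(1)$ is diagonal, with $n_+$ entries $1$ and $n_-$ entries $-1$. In particular $D^{-1}=D$.

Theorem~\ref{thm:bl} provides an isometry $\La^n/A\La^n\to\La^m/T_U\La^m$. Let the columns of $P$ represent the images of the standard generators. Then $A^{-1}$ and $P^*B_UP$ agree modulo $\La$, so the hermitian matrix
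\[
H=A^{-1}-D-P^*B_UP
\]
has entries in $\La$. Since $B_U(1)=0$, we have $H(1)=0$. Lemma~\ref{lem:technical} now gives a Seifert matrix $V$ of $K$ and an integer matrix $X$ with primitive columns such that
\[
X^TB_VX=A^{-1}-D .
\]
This is equation \eqref{eq:key}. By Lemma~\ref{lem:crossing}(1), $W=V+XDX^T$ is a Seifert matrix of a knot $J$ obtained from $K$ by $n_+$ negative and $n_-$ positive crossing changes. We have
\[
T_W=T_V+(t-1)XDX^T=T_V\,(I+B_VXDX^T).
\]
The identity $\det(I+MN)=\det(I+NM)$ therefore gives
\[
\Delta_J\doteq\Delta_K\cdot\det(I+DX^TB_VX)=\Delta_K\cdot\det(DA^{-1})\doteq1 .\qedhere
\]
\end{proof}

\subsection{From crossing changes to a matrix}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)}]
By Lemma~\ref{lem:crossing}(2) there are a Seifert matrix $V$ of $K$, say of size $m$, and an integer $m\times n$ matrix $X$ such that $W=V+XDX^T$ is a Seifert matrix with $\det T_W\doteq1$. Here $D$ is diagonal, with $n_+$ entries $1$ and $n_-$ entries $-1$. Both $T_W^{-1}$ and $B_W$ have entries in $\La$, so
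\[
A=D-DX^TB_WXD
\]
is a hermitian matrix over $\La$ with $A(1)=D$. Multiplying $T_W=T_V+(t-1)XDX^T$ on the right by $T_W^{-1}$ gives
\begin{equation}\label{eq:onto}
I=T_VT_W^{-1}+XDX^TB_W ,
\end{equation}
and hence
\begin{equation}\label{eq:defined}
XA=(I-XDX^TB_W)XD=T_VT_W^{-1}XD .
\end{equation}
It follows that $B_VXA=B_WXD$, and so $(D+X^TB_VX)A=DA+X^TB_WXD=I$. Thus $\det A\ne0$, and once again
\begin{equation}\label{eq:inverse}
A^{-1}=D+X^TB_VX .
\end{equation}

By \eqref{eq:defined}, multiplication by $X$ induces a homomorphism $\La^n/A\La^n\to\La^m/T_V\La^m$. It is surjective by \eqref{eq:onto}, and it preserves the forms by \eqref{eq:inverse}. It is also injective: if $Xv=T_Vw$ with $v\in\La^n$ and $w\in\La^m$, then \eqref{eq:inverse} shows that $A^{-1}v=Dv+(t-1)X^Tw$ lies in $\La^n$. By Theorem~\ref{thm:bl} we conclude that $\lambda(A)\cong Bl(K)$.
\end{proof}

\begin{example}
As a check on the signs, consider the positive trefoil, with $V=\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$ and $\Delta=t-1+t^{-1}$. For $X=(1,0)^T$ one finds $X^TB_VX=\Delta^{-1}-1$. So \eqref{eq:key} holds with $A=(\Delta)$ and $D=(1)$, corresponding to one negative crossing change.
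\end{example}

\begin{remark}
As noted in \cite{BF14}, the theorem has a version for knots in integral homology spheres, where a crossing change means a twist along a crossing disk. Our proof covers this case as well, since Seifert surfaces, linking numbers, Alexander duality and Theorem~\ref{thm:bl} are all available there.
\end{remark}

%===========================================
\section{Proof of Lemma~\ref{lem:technical}}\label{sec:lemma}

We first compute how $B_V$ changes when a tube is added to the Seifert surface. The formula shows that one tube lets us multiply one column of $X$ by $t^{\pm1}$, and the lemma will follow by iteration.

\subsection{Adding a tube}

\begin{lemma}\label{lem:tube}
Let $V$ be a Seifert matrix of $K$ of size $m$, let $x\in\Z^m$, and let $s$ be either $1-t$ or $1-t^{-1}$. Then $K$ has a Seifert matrix $V'$ of size $m+2$ with
\begin{equation}\label{eq:tube}
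B_{V'}=\begin{pmatrix}
B_V&0&-s\,B_Vx\\
0&0&s\\
-\ol s\,x^TB_V&\ol s&s\ol s\,x^TB_Vx
\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Let the surface $F$ and the curves $a_1,\dots,a_m$ give rise to $V$. Choose a side of $F$, and a short arc $\beta$ in the interior of $F$ which misses the $a_j$. Join the endpoints of $\beta$ by an embedded arc $\gamma$ whose interior misses $F$ and which approaches $F$ from the chosen side at both ends. By Alexander duality, $S^3\setminus F$ is connected and linking with the $a_j$ identifies $H_1(S^3\setminus F;\Z)$ with $\Z^m$. So we can choose $\gamma$ such that the linking numbers of $\beta\cup\gamma$ with the $a_j$ are the entries of $x$.

Adding a thin tube along $\gamma$ gives a new Seifert surface of $K$. We extend the basis by a curve $a$ which runs over the tube and returns along $\beta$, and by a meridian $b$ of the tube. Both curves miss the $a_j$. The linking numbers $\lk(a,a_j)$ are the entries of $x$, while $\lk(b,a_j)=\lk(b,b^+)=0$. The push-off of $b$ to the inside of the tube has linking number $0$ with $a$. The push-off to the outside has linking number $1$, if $b$ is suitably oriented. Which of the two is $b^+$ depends on the side we chose. Finally, replacing the class $a$ by $a-\lk(a,a^+)\,b$ makes its diagonal entry zero and changes no other entry. Hence both
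\[
\begin{pmatrix}V&x&0\\x^T&0&1\\0&0&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}V&x&0\\x^T&0&0\\0&1&0\end{pmatrix}
\]
are Seifert matrices of $K$. Let $V'$ be the first if $s=1-t$ and the second if $s=1-t^{-1}$. In either case
\[
(t-1)^{-1}T_{V'}=\begin{pmatrix}B_V^{-1}&x&0\\x^T&0&\ol s^{\,-1}\\0&s^{-1}&0\end{pmatrix},
\]
and the product of this matrix with the right-hand side of \eqref{eq:tube} is the identity.
\end{proof}

\subsection{Realizable matrices}

Call a matrix over $\Q(t)$ \emph{realizable} if it equals $X^TB_VX$ for some Seifert matrix $V$ of $K$ and some integer matrix $X$.

\begin{lemma}\label{lem:realizable}
If $G$ is a realizable $k\times k$ matrix and $P$ is any $k\times n$ matrix over $\La$, then $P^*GP$ is realizable.
\end{lemma}

\begin{proof}
Write $G=X^TB_VX$. If $P$ is an integer matrix, replace $X$ by $XP$.

Next let $P=(\,I\mid t^{\pm1}e_j\,)$, where $e_j$ is a standard basis vector. Apply Lemma~\ref{lem:tube} with $x=Xe_j$ and $s=1-t^{\pm1}$, and put
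\[
X'=\begin{pmatrix}X&x\\0&0\\0&1\end{pmatrix}.
\]
The four corner blocks of \eqref{eq:tube} form the matrix $(\,I\mid-sx\,)^*B_V(\,I\mid-sx\,)$, and
\[
(\,I\mid-sx\,)\begin{pmatrix}X&x\\0&1\end{pmatrix}=(\,X\mid t^{\pm1}x\,)=XP .
\]
Therefore $(X')^TB_{V'}X'=(XP)^*B_V(XP)=P^*GP$.

It remains to observe that every $P$ is a product of matrices of these two kinds. Right multiplication by a matrix of the second kind appends $t^{\pm1}$ times an existing column. So for each $d$, some product of such matrices has among its columns all $t^ie_j$ with $|i|\le d$ and $1\le j\le k$. For large $d$, the columns of $P$ are integer combinations of these.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Lemma~\ref{lem:technical}]
Put $s=1-t$. We claim that
\[
H=sN+\ol sN^*
\]
for an upper triangular matrix $N$ over $\La$. For $i<j$ take $N_{ij}=H_{ij}/s$, which lies in $\La$ because $H(1)=0$. A diagonal entry $H_{ii}$ is symmetric and vanishes at $1$, so it has the form $\sum_{k>0}c_k(t^k+t^{-k}-2)$ with $c_k\in\Z$. We take $N_{ii}=\sum_{k>0}c_k(t^k-1)/s$.

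Applying Lemma~\ref{lem:tube} to $U$ a total of $n$ times with $x=0$, and reordering the basis, we see that the middle factor in
\[
\begin{pmatrix}P\\I_n\\N\end{pmatrix}^{\!*}
\begin{pmatrix}B_U&0&0\\0&0&sI_n\\0&\ol sI_n&0\end{pmatrix}
\begin{pmatrix}P\\I_n\\N\end{pmatrix}
=P^*B_UP+H
\]
is realizable. By Lemma~\ref{lem:realizable}, the right-hand side equals $X^TB_VX$ for a Seifert matrix $V$ of $K$ and an integer matrix $X$.

To make the columns primitive, apply Lemma~\ref{lem:tube} once more with $x=0$, which replaces $B_V$ by $B_V\oplus\left(\begin{smallmatrix}0&s\\ \ol s&0\end{smallmatrix}\right)$. Append to $X$ a row of ones and then a row of zeros. The product $X^TB_VX$ is unchanged, and every column of $X$ now has an entry equal to $1$.
\end{proof}

\end{document}
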